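\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\msb}{\operatorname{msb}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\sketch}{\operatorname{sketch}}
\newcommand{\spread}{\operatorname{spread}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bit}[2]{#1\langle #2\rangle}
\newcommand{\on}{\mathbin{|}}
\newcommand{\USED}{\mathit{USED}}
\newcommand{\CODE}{\mathit{CODE}}
\newcommand{\LESS}{\mathit{LESS}}
\newcommand{\FAR}{\mathit{FAR}}
\newcommand{\NEAR}{\mathit{NEAR}}
\newcommand{\HIGH}{\mathit{HIGH}}
\newcommand{\LOW}{\mathit{LOW}}
\newcommand{\POS}{\mathit{POS}}
\newcommand{\MIN}{\mathit{MIN}}
\newcommand{\COUNT}{\mathit{COUNT}}

\title{Dynamic Rank, Select, and Predecessor Search\\ with a Fixed Multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

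\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of P\v{a}tra\c{s}cu and Thorup [FOCS'14]:
on a word RAM, a set of $n$ $w$-bit integers can be kept deterministically in
linear space so that insert, delete, predecessor, successor, rank, and select
all take $O(\log n/\log w)$ worst-case time.

Their dynamic fusion node compresses keys using multipliers that must be
repaired as the set changes. Ours uses a single multiplier, made from a Sidon
set, which is independent of the keys. Every bit position then has a permanent
short code. The node stores, for each pair of keys, the code of the position
where they first differ, and an update rewrites one row and one column. The
node can also be split in constant time, so an ordinary B-tree gives the
worst-case bound.
\end{abstract}

\section{Introduction}
The task studied here is to store a changing set $S$ of $w$-bit integers under
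four operations:
\begin{itemize}
\item insert$(x)$ and delete$(x)$ add $x$ to $S$ and remove it from $S$.
\item rank$(x)$ counts the keys of $S$ that are smaller than $x$.
\item select$(r)$ finds the key of rank $r$, or reports that there is none.
\end{itemize}
The other usual queries come for free. The largest key below $x$, its
predecessor, is select$(\mathrm{rank}(x)-1)$. Its successor is
select$(\mathrm{rank}(x))$, which equals $x$ exactly when $x\in S$. We give a
new proof of the main result of P\v{a}tra\c{s}cu and Thorup \cite{PT14}.

\begin{theorem}\label{thm:main}
On a word RAM with $w$-bit words, there is a deterministic data structure that,
starting from the empty set, performs each of these operations in
$O(1+\log(n+1)/\log w)$ worst-case time and occupies $O(n+1)$ words. Here $n$ is
the current size of $S$.
\end{theorem}

The machine is the one used in \cite{PT14}. It has addition, subtraction and
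multiplication modulo $2^w$, comparisons, shifts, and bitwise Boolean
operations, and an address fits in a word. The only outside result in our proof
is that the most significant set bit of a word can be found in constant time
\cite{FW93}, which \cite{PT14} also uses.

The time bound is optimal for rank and select by a lower bound of Fredman and
Saks \cite{FS89}, and for predecessor with long words by one of Beame and Fich
\cite{BF02}. The reductions are in \cite{PT14}, along with a randomized bound
for predecessor search. We do not revisit these.

The heart of the theorem is the case of $w^{\Theta(1)}$ keys, where the time
must be constant. Ajtai, Fredman, and Koml\'os \cite{AFK84} solved this case in
the cell-probe model. The fusion node of Fredman and Willard \cite{FW93} answers
queries with standard instructions, but is slow to update. The dynamic fusion
node of \cite{PT14} was the first to do both in constant time. The later work we
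know builds on that node. Dinklage, Fischer, and Herlez \cite{DFH21} implement
it using a hardware instruction for bit extraction, Domingues
\cite{Dom26a,Dom26b} reduces its space, and Bille et al.\ \cite{BCG} apply it to
partial sums.

\paragraph{Contents and techniques}
Section~\ref{sec:prelim} fixes notation and recalls how the earlier nodes work.
Section~\ref{sec:node} presents the new node. The earlier nodes adapt a
multiplier to the keys so that the relevant bits never collide. We let them
collide, but make so many copies that each bit has one that survives. This is
the principle of superimposed codes \cite{KS64}. Its version for shifts of a
sequence is known from multiple-access communication \cite{SZW10}, and our Sidon
set is a wasteful form of the one of Erd\H{o}s and Tur\'an \cite{ET41}. We have
not seen it applied to fusion nodes. It removes the search for collision-free
shifts, the reordering of the extracted bits, and the upkeep of both.

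Section~\ref{sec:tree} handles sets of any size. In \cite{PT14} this is done
with a weight-balanced tree whose nodes are split and merged in the background,
with details in \cite{AT07}, and with an extra table per node for select. We
use a B-tree in which a split takes constant time and nodes are never merged,
and select is the same search as rank. The price of these simplifications is in
the constant factors: our node holds $\Theta(w^{1/10})$ keys, against $w^{1/4}$
in \cite{PT14}.

\section{Notation and earlier techniques}\label{sec:prelim}
We write $[m]$ for $\{0,\dots,m-1\}$, and a condition in brackets stands for its
truth value, $0$ or $1$. Bit $c$ of $x$ is $\bit xc$, with bit $0$ least
significant, and $\msb(x)$ is the largest $c$ with $\bit xc=1$. We compute
freely with integers of $O(w)$ bits, since schoolbook arithmetic on $O(1)$ words
takes constant time.

\paragraph{Vectors}
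A vector $u$ with $d$ fields of $f$ bits is the integer $\sum_{i\in[d]}u_i2^{if}$.
We always have $df=O(w)$, $f$ a power of two, and $0\le u_i<2^{f-1}$. Let $\one$
be the all-ones vector of the format at hand. The following standard operations
\cite{FW93} take constant time, provided the results are within the range of an
entry.
\begin{itemize}
\item Shifts and masks read or write an entry. Addition, subtraction, and
Boolean operations act entrywise, and $\alpha\one$ has $\alpha$ in every field.
\item The entrywise comparison is
$[u\ge v]=((u+2^{f-1}\one-v)\gg(f-1))\wedge\one$. It yields all other
comparisons, also with a scalar.
\item For a 0/1 vector $v$, the restriction $u\on v=u\wedge((2^f-1)v)$ keeps the
entries of $u$ marked by $v$ and zeroes the rest. If $v\neq0$, then $\msb(v)/f$
is the index of a marked entry.
\item The sum of the entries of $u$ is field $d-1$ of the product $u\times\one$.
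\end{itemize}

\paragraph{Matrices}
A $k\times k$ matrix is a vector with entry $(i,j)$ in field $i(k+1)+j$ and
zeros in the remaining fields. Shifts and masks read or write a row and clear a
column. Multiplying by $\sum_{i\in[k]}2^{i(k+1)f}$ puts the column sums in row
$k-1$. To write a vector $v$ into column $j$, multiply it by
$\sum_{i\in[k]}2^{ikf}$. This lays $k$ copies of $v$ end to end, so field
$ik+i$, which is entry $(i,0)$, holds $v_i$. Mask out column $0$, shift it by
$j$ fields, and add it to the matrix with column $j$ cleared.

\paragraph{Parameters}
The capacity of a node is a power of two $k\ge4$ with $k^{10}=O(w)$. Inside a
node, keys have $\ell=k^9b=\Theta(w)$ bits, where $b\ge k$ is a power of two.
All integers given to a node will have $O(w)$ bits, and we take $\ell$ large
enough that they are below $2^{\ell/2}$ in absolute value. Except in
Section~\ref{sec:compress}, vectors have $k$ fields, and fields have
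\[F=8bk^7=8\ell/k^2\]
bits, so a matrix has $O(w)$ bits. We use $O(1)$ fixed masks and multipliers.
Each is a sum of $O(k^9)$ simple terms, so all can be computed in $O(k^9)$ time.
We take them as given until Section~\ref{sec:phases}.

\paragraph{Earlier nodes}
For distinct keys, let $\delta(x,y)=\msb(x\oplus y)$ be the position where they
first differ. Among $k$ stored keys, fewer than $k$ positions arise this way.
The nodes of \cite{AFK84,FW93,PT14} use the bits of a query $x$ at these
positions to find a stored key sharing a longest prefix with $x$, and then
compare $x$ with that key in full. We keep this plan. The difficulty is to read
all those bits of $x$ at once. Fredman and Willard construct a multiplier for
the given positions in $O(k^4)$ time. P\v{a}tra\c{s}cu and Thorup overlay the
blocks of $x$ using shifts chosen greedily as in \cite{TY79}, sort the bits with
two more multiplications, and match the result against patterns with don't
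cares. A new position can force them to change a shift, the sorting multiplier,
and the columns of the patterns.

\section{Dynamic fusion nodes with a fixed multiplier}\label{sec:node}
Our node is an unsorted array $A$ of $k$ slots. A slot is either unused or holds
an integer, and the integers may be negative or equal. The operations are:
\begin{itemize}
\item read$(i)$ returns $A[i]$, and write$(i,z)$ sets $A[i]=z$.
\item compare$(z)$ returns the 0/1 vector marking the used slots with
$A[i]\le z$.
\item add$(v,\varepsilon)$ adds $\varepsilon\in\{-1,1\}$ to $A[i]$ for all the
used slots $i$ marked by the 0/1 vector $v$.
\end{itemize}

\begin{lemma}\label{lem:node}
An empty node can be created, and each of these operations performed, in
constant time. A node consists of a \emph{header} of $O(1)$ words and a
\emph{table} of $k$ records of $O(1)$ words each. The table needs no
initialization.
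\end{lemma}

We first treat read, write, and compare, leaving add to
Section~\ref{sec:counters}.

\subsection{Searching with pairwise tests}\label{sec:search}
Record $i$ of the table stores $A[i]$ as the $\ell$-bit key
$y_i=2k(A[i]+2^{\ell/2})+i$. These keys are distinct. The integer
$x=2k(z+2^{\ell/2})+k$ differs from all of them, and $A[i]\le z$ if and only if
$y_i<x$. So it suffices to insert and delete keys, and to compare the stored
keys with an $x$ that is not among them.

Let $Y$ be the set of stored keys, and put $c_{ij}=\delta(y_i,y_j)$ for distinct
used slots. Let $P(Y)$ be the multiset of the values $\delta(y,y')$ over pairs
$y<y'$ that are consecutive in $Y$.

\begin{observation}\label{obs:near}
Let $x\notin Y\ne\emptyset$, let $y_a\in Y$ minimize $x\oplus y_a$, and let
$c=\delta(x,y_a)$. Call a used slot $j$ \emph{far} if $j\ne a$ and $c_{aj}>c$,
and \emph{near} otherwise.
\begin{enumerate}
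\item[(a)] Slot $a$ is the only used slot such that
$\bit x{c_{ja}}=[y_j<y_a]$ for every other used slot $j$.
\item[(b)] If $j$ is far, then $\delta(x,y_j)=c_{aj}$ and $[x<y_j]=[y_a<y_j]$.\\
If $j$ is near, then $\delta(x,y_j)=c$ and $[x<y_j]=[x<y_a]$.
\item[(c)] Every $c_{ij}$ occurs in $P(Y)$, and $P(Y\cup\{x\})$ is $P(Y)$ with
one more copy of $c$.
\end{enumerate}
\end{observation}
\begin{proof}
(a) For any two used slots, $x\oplus y_i$ and $x\oplus y_j$ first differ at
$c_{ji}$. So $x\oplus y_i$ is the smaller exactly when $\bit x{c_{ji}}$ equals
$\bit{y_i}{c_{ji}}$, and the latter bit is $[y_j<y_i]$.

(b) The case $j=a$ is trivial. Otherwise $x$ agrees with $y_a$ at $c_{aj}$ by
(a), so $c_{aj}\ne c$. If $c_{aj}>c$, then $x$ and $y_a$ agree at all positions
$\ge c_{aj}$. If $c_{aj}<c$, then $y_j$ and $y_a$ agree at all positions $\ge c$.

(c) For $y<y'<y''$ we have
$\delta(y,y'')=\max\{\delta(y,y'),\delta(y',y'')\}$, because $y'$ shares the
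common prefix of $y$ and $y''$ and differs from one of them in the next bit.
This gives the first claim. It also shows that $c=\min_j\delta(x,y_j)$ is
attained at a neighbor of $x$ in sorted order. If $x$ has one neighbor, the only
change to $P(Y)$ is thus a new $c$. If it has neighbors $y<x<y'$, then
$\delta(y,y')$ is replaced by $\delta(y,x)$ and $\delta(x,y')$. The larger of
these is $\delta(y,y')$ and the smaller is $c$.
\end{proof}

To evaluate all the tests in (a) together we use the next lemma, proved in
Section~\ref{sec:compress}.

\begin{lemma}\label{lem:sketch}
A multiset $P$ of fewer than $k$ positions from $[\ell]$ can be kept in $O(1)$
words, with constant time to add or remove a position. In constant time we can
compute integers $\code(c)$ and $\sketch(x)$ below $2^{F-1}$ such that
\[\bit xc=[\,\code(c)\wedge\sketch(x)\ne0\,]\qquad
\text{for all $c\in P$ and $x\in[2^\ell]$.}\]
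The function $\sketch$ depends on $P$, but the function $\code$ does not.
\end{lemma}

The header holds $P=P(Y)$, a 0/1 vector $\USED$ marking the used slots, and two
matrices. For distinct used slots $i$ and $j$, their entries are
\[\CODE_{ij}=\code(c_{ij})\qquad\text{and}\qquad\LESS_{ij}=[y_i<y_j].\]
All other entries are zero. A single subscript denotes a row. For
$x\notin Y\ne\emptyset$, all operations use the following routine.

\paragraph{search$(x)$}
\begin{enumerate}
\item $G=[\,(\CODE\wedge\sketch(x)\one)\ne0\,]$.
\item Let $a$ be the used slot whose column in $G\oplus\LESS$ has sum zero, and
set $c=\delta(x,y_a)$.
\item $\FAR=[\,(\CODE_a\wedge\sketch(2^\ell-2^{c+1})\one)\ne0\,]$ and
$\NEAR=\USED-\FAR$.
\item $e=(\CODE_a\on\FAR)+\code(c)\times\NEAR$.
\item $\lambda=(\LESS_a\on\FAR)+[x<y_a]\times\NEAR$.
\end{enumerate}
Since $P$ contains every $c_{ij}$, step 1 gives $G_{ij}=\bit x{c_{ij}}$ for
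distinct used slots, and zero elsewhere. Step 2 then finds the $a$ and $c$ of
Observation~\ref{obs:near}, by part (a). The set bits of $2^\ell-2^{c+1}$ are
those above $c$, so step 3 marks the far and the near slots. By part (b),
\[e_j=\code(\delta(x,y_j))\qquad\text{and}\qquad\lambda_j=[x<y_j]\]
for used $j$, and both are zero for unused $j$. The answer to compare is
$\USED-\lambda$, or zero if $Y$ is empty.

\paragraph{Updates}
To insert $x$ in an unused slot $i$, run search$(x)$. Write $e$ into row $i$ and
column $i$ of $\CODE$. Write $\lambda$ into row $i$ and $\USED-\lambda$ into
column $i$ of $\LESS$. Add $c$ to $P$. (All this is skipped if $Y$ is empty.)
Finally store $y_i=x$ and set $\USED_i=1$.

To delete $y_i$, clear $\USED_i$ and row and column $i$ of both matrices. If
keys remain, run search$(y_i)$ and remove one copy of the resulting $c$ from
$P$. This search is correct because $P$ still contains every $c_{jj'}$ of the
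remaining keys. After either update, $P=P(Y)$ by Observation~\ref{obs:near}(c).
A write to a used slot is a deletion followed by an insertion.

\subsection{Key compression by a Sidon set}\label{sec:compress}
We now prove Lemma~\ref{lem:sketch}. In this subsection fields have $2b$ bits.
We will map vectors of $m=k^9$ fields to vectors of $h=4k^7$ fields, which have
$2bh=F$ bits. Define
\[D=\{\,d_j=2k^6j+j^2 : j\in[k^3]\,\}\qquad\text{and}\qquad
T_q=\{\,t\in[h] : m+t-q\in D\,\}\quad\text{for }q\in[m].\]

\begin{observation}\label{obs:sidon}
Each $T_q$ has at least $k$ elements, and $|T_q\cap T_{q'}|\le1$ for $q\ne q'$.
\end{observation}
\begin{proof}
The set $D$ starts at $0$, has gaps of at most $4k^6$, and ends at or beyond
$2k^6(k^3-1)\ge m+h$. As $t$ ranges over $[h]$, the number $m+t-q$ ranges over
$k\cdot4k^6$ consecutive integers in $[m+h]$. At least $k$ of them are in $D$.

Next, $d_i-d_j=2k^6(i-j)+(i^2-j^2)$ with $|i^2-j^2|<k^6$. So this difference
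determines both $i-j$ and $i^2-j^2$, and if it is nonzero, it determines $i$ and
$j$. (That is, $D$ is a Sidon set.) If $t\in T_q\cap T_{q'}$, then $m+t-q$ and
$m+t-q'$ are elements of $D$ with difference $q'-q$. This determines $t$.
\end{proof}

\paragraph{The multiplication}
Let $X$ be a vector of $m$ fields with at most $k$ nonzero entries, each below
$2^b$. Let $\sigma(X)$ consist of fields $m,\dots,m+h-1$ of the product
\[X\times\sum_{d\in D}2^{2bd}.\]
Every field of the product receives a sum below $k2^b\le2^{2b-1}$, so nothing is
carried between fields, and
\begin{equation}\label{eq:sigma}
\sigma(X)_t=\sum_{q\,:\,t\in T_q}X_q .
\end{equation}
In words, entry $q$ is copied to the fields in $T_q$, and copies that meet are
added.

\paragraph{Codes and sketches}
Cut a key into $m$ blocks of $b$ bits, and let $B$ be the mask of the
even-numbered blocks. Then
\[\spread(x)=(x\wedge B)+((x\wedge\neg B)\ll(\ell-b))\]
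is a vector of $m$ fields, with each block of $x$ in the lower half of a field
of its own. We store $P$ as the vector $C=\sum_{c\in P}\spread(2^c)$, whose
entries are below $k2^b$. Adding or removing a position is one addition or
subtraction. The 0/1 vector $Q=[C\ne0]$ marks the \emph{active} fields, those
into which some position of $P$ is spread. There are fewer than $k$ of them. Set
\[\code(c)=\sigma(\spread(2^c))\qquad\text{and}\qquad
\sketch(x)=\sigma(\spread(x)\on Q)\on[\sigma(Q)=1].\]

Let $c\in P$, and say that $\spread$ moves position $c$ to bit $r$ of field $q$.
Then $q$ is active. By \eqref{eq:sigma}, $\code(c)$ consists of bit $r$ in each
field $t\in T_q$. Consider such a $t$. If $t$ also lies in $T_{q'}$ for another
active $q'$, then $\sigma(Q)_t\ge2$ and field $t$ of $\sketch(x)$ is zero.
Otherwise that field equals $\spread(x)_q$, whose bit $r$ is $\bit xc$. By
Observation~\ref{obs:sidon}, the other active fields spoil fewer than $k$ of the
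at least $k$ fields in $T_q$, so the second case occurs. Hence
$\code(c)\wedge\sketch(x)\ne0$ exactly when $\bit xc=1$. This proves
Lemma~\ref{lem:sketch}.

\subsection{Counters}\label{sec:counters}
It remains to support add. We let small packed offsets absorb the changes, an
idea from \cite{Die89,PD06} that is combined with fusion nodes in \cite{BCG}.
Represent the values as
\[A[i]=k\cdot\HIGH[i]+\LOW_i,\]
where $\HIGH$ is a node as constructed above and $\LOW$ is a vector in the
header. The operation write$(i,z)$ sets $\HIGH[i]=\lfloor z/k\rfloor-1$ and
$\LOW_i=z-k\cdot\HIGH[i]$, so that $k\le\LOW_i<2k$. The operation
add$(v,\varepsilon)$ adds $\varepsilon v$ to $\LOW$. It then visits the next
slot in cyclic order and, if that slot is used, writes its current value back to
it. An offset thus changes at most $k$ times between writes, so always
$0\le\LOW_i<3k$.

For compare$(z)$, let $z=kq+r$ with $r\in[k]$. We claim that
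\[[A[i]\le z]=\bigvee_{t=0}^{3}\bigl([\HIGH[i]\le q-t]\wedge[\LOW_i\le r+tk]\bigr).\]
Each term on the right implies $A[i]\le z$. Conversely, $A[i]\le z$ implies
$\HIGH[i]\le q$, and then the term with $t=\min\{3,\,q-\HIGH[i]\}$ holds. Four
calls to compare in $\HIGH$ and four vector comparisons evaluate the formula for
all slots. Lemma~\ref{lem:node} is now proved.

\section{Trees with worst-case time $O(\log n/\log w)$}\label{sec:tree}
We first obtain bounds in terms of the number of updates made, and then replace
that number by the size of the set.

\subsection{A B-tree that only grows}
\begin{lemma}\label{lem:tree}
Given $k$ and its constants, an empty set can be created in constant time and
maintained so that the following holds after $N=O(2^w)$ updates. The structure
occupies the first $O(N+k)$ words of its memory, and insert, delete, rank, and
select take $O(1+\log(N+1)/\log k)$ worst-case time.
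\end{lemma}

We use a B-tree with the keys in sorted order at the leaves. A leaf has
\emph{weight} $1$ if its key is in the set and $0$ otherwise, and leaves are
never removed. The weight of a subtree is that of its leaves together. We record
the weight of the whole tree. Initially the root has one leaf, with key $0$ and
weight $0$. Each internal vertex has at most $k$ children and, unless it is the
root, at least $k/2$. There are at most $N+1$ leaves, so the height is
$O(1+\log(N+1)/\log k)$, and there are $O(1+N/k)$ internal vertices. We will
spend constant time per level and $O(k)$ words per internal vertex. Nothing is
ever freed, so memory is allocated consecutively.

\paragraph{Vertices}
An internal vertex $u$ gives each child a slot $i\in[k]$. It has an array of
child pointers, two nodes $\MIN$ and $\COUNT$ from Lemma~\ref{lem:node}, and a
vector $\POS$. We regard all this as one header and one table of $k$ records.
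The entry $\POS_i\ge1$ is the position of the child in slot $i$, counted from
the left. Slots without a child have $\POS_i=0$ and may hold stale values. The
slot of position $p$ is the one marked by $[\POS=p]$, and we write $\MIN_u(p)$
and $\COUNT_u(p)$ for its values. The invariants are:
\begin{itemize}
\item $\MIN_u(p)$ is the smallest leaf key under child $p$.
\item $\COUNT_u(p)-\COUNT_u(1)$ is the total weight of children $1,\dots,p-1$.
\end{itemize}
Both sequences are nondecreasing in $p$. So in either one, the last position
with value at most $z$ is the sum of the entries of
$\mathrm{compare}(z)\on[\POS>0]$. To add a child after position $p$, pick a slot
$i$ with $\POS_i=0$, add $[\POS>p]$ to $\POS$, set $\POS_i=p+1$, and write the
pointer and the two values into slot $i$.

\paragraph{Queries}
The \emph{search path} of $x$ goes from each vertex $u$ to the last child $p$
with $\MIN_u(p)\le x$. It ends at the largest leaf key $y\le x$. The rank of $x$
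is the sum of $\COUNT_u(p)-\COUNT_u(1)$ along this path, plus the weight of $y$
if $y<x$.

For select$(r)$, first check that $r$ is nonnegative and below the weight of the
tree. From each vertex $u$, go to the last child $p$ with
$\COUNT_u(p)\le\COUNT_u(1)+r$, and subtract $\COUNT_u(p)-\COUNT_u(1)$ from $r$.
Then $r$ stays nonnegative and below the weight of the current subtree, so we
end at the required leaf of weight $1$.

\paragraph{Splitting in constant time}
Every vertex has a \emph{spare} table, which starts out blank. Each write to its
table is repeated in the spare. Moreover, whenever the vertex gains a child, it
copies the next two records of its table to the spare, in cyclic order. A vertex
receives a blank spare only when it has at most $k/2$ children. By the time it
is \emph{full}, with $k$ children, the spare is therefore an exact copy.

Let $v$ be full, and let it be child $p$ of a vertex $u$ that is not full. To
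split $v$, create a vertex $v'$ that takes a copy of the header of $v$ and takes
the spare of $v$ as its table. Give both $v$ and $v'$ new blank spares. With
$H=[\POS>k/2]$, replace $\POS$ by $\POS\on(\one-H)$ in $v$, and by
$(\POS\on H)-(k/2)H$ in $v'$. Now each has half of the children. Both satisfy
the invariants, since these involve only differences of counts. Finally add $v'$
to $u$ after position $p$, with the values
\[\MIN_{v'}(1)\qquad\text{and}\qquad\COUNT_u(p)+\COUNT_{v'}(1)-\COUNT_v(1).\]

\paragraph{Updates}
To insert $x$, we first make sure that it has a leaf, splitting top-down as in
\cite{GS78}. If the root is full, put a new root above it, with one child whose
two values are $0$. Follow the search path of $x$. Before entering a full
vertex, split it and choose the child again. We arrive at a vertex $u$ that is
not full, and at its leaf $y\le x$, in position $p$ say. If $y\ne x$, add a leaf
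$x$ of weight $0$ after it, with the values $x$ and
$\COUNT_u(p)+\mathrm{weight}(y)$. No subtree changes its weight or its smallest
key.

What is left of an insertion, and all of a deletion, is to set the weight of the
leaf $x$, if there is one. If that weight changes by $\varepsilon$, we call
add$([\POS>p],\varepsilon)$ in $\COUNT$ at each vertex on the search path, where
$p$ is the position of the child taken.

The counts fit in $O(w)$ bits. Indeed, $\COUNT_u(1)$ plus the weight under $u$
is at most $N$ for a new root, grows by at most one per update, and does not
grow for either half in a split. So all counts lie between $0$ and $N$. This
proves Lemma~\ref{lem:tree}.

\subsection{Bounds in the current size}\label{sec:phases}
We finish with a form of global rebuilding \cite{Ove83}. The set $S$ is divided
between two trees from Lemma~\ref{lem:tree}, \emph{new} and \emph{old}, so that
all keys of the new set are smaller than all keys of the old set. A rank in $S$
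is the sum of the two ranks. If the new set has size $n'$, then select$(r)$ is
select$(r)$ in the new tree for $r<n'$, and select$(r-n')$ in the old tree
otherwise. An update of $x$ goes to the old tree if the old set contains a key
$\le x$, and to the new tree otherwise.

After each update, we move the three smallest keys of the old set, or all of
them if there are fewer, to the new set. If the old set is then empty, a
\emph{phase} ends: we abandon the old tree, the new tree becomes old, and we
create an empty new tree. One tree uses the even addresses and the other the odd
ones, so a created tree simply overwrites the abandoned one.

Consider a phase that starts with $s$ keys, all of them old. Each update shrinks
the old set by at most $4$ and, unless it ends the phase, by at least $2$. So
the phase has between $\max\{1,s/4\}$ and $s/2+1$ updates, and
$n+1=\Theta(s+1)$ throughout it. A tree lives for two phases, and an update of
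$S$ causes at most seven updates of trees. Hence each tree has $N=O(n+1)$ at all
times.

The first two trees use $k=4$. After that, the tree created at the end of a
phase uses the largest power of two $k$ with
\[k^{10}\le\max\{4^{10},\,\min\{w,s\}\},\]
where $s$ is the size at the start of that phase. Its constants take
$O(k^9)=O(s+1)$ time to compute, and we do this during the phase, in $O(1)$
steps per update. While the tree is in use, $k=\Theta(\min\{w,n+1\}^{1/10})$ and
$k\ge4$. By Lemma~\ref{lem:tree}, the space is $O(N+k)=O(n+1)$, and every
operation takes time
\[O\!\left(1+\frac{\log(n+1)}{\log k}\right)
=O\!\left(1+\frac{\log(n+1)}{\log w}\right).\]
This completes the proof of Theorem~\ref{thm:main}.

\end{document}
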